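\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Poi}{\operatorname{Poi}}
\newcommand{\EMD}{\mathrm{EMD}}
\newcommand{\tO}{\tilde{O}}

\title{A Simple Closeness Tester for Earth Mover's Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Do Ba, Nguyen, Nguyen and Rubinfeld on testing closeness in Earth Mover's Distance (EMD) over $[0,\Delta]^d$. The tester compares one weighted inner product with a fixed threshold. It takes $O((2d\Delta/\eps)^{\max\{2,2d/3\}})$ samples in every dimension, with an absolute constant and no logarithmic factors. Earlier proofs call an $\ell_1$-closeness tester, which does most of the work. Ours is self-contained, and rests on the mean and variance of a single normalized difference of Poisson counts.
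\end{abstract}

\section{Introduction}

Two sources of data are often available only through samples, and one would like to know whether they have the same distribution without learning either. When the data are points in space, it is natural to measure a difference by how far probability mass must travel to remove it. This is the Earth Mover's Distance (EMD).

The problem of telling $p=q$ from $\EMD(p,q)>\eps$ for distributions on $[0,\Delta]^d$ was introduced by Do Ba, Nguyen, Nguyen and Rubinfeld. Their main theorem \cite[Theorem 12]{DNNR} is that $\tO((2d\Delta/\eps)^{2d/3})$ samples suffice for $d\ge6$, and $\tO((\Delta/\eps)^2)$ for $d\le2$. They also show that these exponents cannot be improved. The remaining dimensions were treated in \cite{FH}, and Lee, Kim and Park \cite{LKP} recently removed the logarithmic factors. The method of \cite{DNNR,LKP}, used also in \cite{DLW} for known $q$, is to run an amplified $\ell_1$ tester on each of a sequence of nested partitions, dividing the distance and the failure probability among them.

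Most of the difficulty in that method lies inside the $\ell_1$ tester, for which several proofs are known. Batu et al.\ \cite{BFRSW} treat heavy and light elements separately. Chan et al.\ \cite{CDVV} use a chi-squared statistic, whose analysis takes fourth moments of the binomial distribution and a case analysis comparing variance with mean. Diakonikolas and Kane \cite{DK} subdivide the domain at random and then call an $\ell_2$ tester, which again takes fourth moments. Diakonikolas et al.\ \cite{DGKPP} use a statistic that concentrates easily but whose mean is harder to bound; Canonne and Sun \cite{CS} bound it by Fourier analysis in three regimes.

We prove the theorem directly, at full strength. For distributions $p$ and $q$ on any $M\subset[0,\Delta]^d$, we show how to
\begin{itemize}
\item test closeness with $O((2d\Delta/\eps)^{\max\{2,2d/3\}})$ samples, for every $d\ge1$ (Theorem~\ref{thm:main}).
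\end{itemize}
The same two lemmas also recover the companion upper bounds of \cite{DNNR}, where $d$ is regarded as a constant. They let us
\begin{itemize}
\item test closeness to a known $q$ with $\tO((2d\Delta/\eps)^{d/2})$ samples, for $d\ge4$ (Theorem~\ref{thm:known}), and
\item estimate the EMD within $\pm\eps$ with $O((4d\Delta/\eps)^{\max\{3,d\}})$ samples (Theorem~\ref{thm:est}).
\end{itemize}
The contribution is the proof; we do not claim the rates as new.

The idea is as follows. If a cell receives $X$ samples from $p$ and $Y$ from $q$, give it the score $U=(X-Y)/\sqrt{X+Y}$. One application of Jensen's inequality bounds the mean of $U$ away from zero and also shows that its variance is at most $1$, however heavy the cell and whether or not $p=q$. Multiplying two independent copies of the score and summing over a grid gives, after scaling, a statistic with $\Var Z\le1+2\E Z$. This inequality survives averaging under arbitrary dependence, so all grids can be merged into one statistic. The proof thus needs no special treatment of heavy cells, no fourth moments, no amplification or union bound over grids, and no separate argument for low dimensions.

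Several ingredients are borrowed. The closest work is \cite{CDVV}, whose statistic is the sum of $U^2-1$ over nonempty cells. Ours is a decoupled form of it, and we follow that paper in conditioning on $X+Y$ and in using Cauchy--Schwarz over cells. Products of count differences from independent subsamples appear in \cite{LCS}, and the stabilizing effect of a square root on Poisson variance is classical \cite{Anscombe}. Weighted sums over scales have been used for other Wasserstein testing problems \cite{NWKB,TY}, and unequal treatment of the scales is also how \cite{LKP} avoids logarithms. Lemma~\ref{lem:flow} is the standard grid bound for EMD \cite{IT,WB}, which \cite{DNNR} uses as well; we include its proof.

\section{Preliminaries}

\subsection{Earth Mover's Distance}

Distributions are Borel probability measures on $[0,\Delta]^d$ with the $\ell_1$ metric. This covers both finite and continuous domains $M$ inside the cube.

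\begin{definition}
A \emph{flow} from $p$ to $q$ is a measure $\gamma$ on pairs of points with marginals $p$ and $q$. Its cost is $\int\|x-y\|_1\,d\gamma(x,y)$, and $\EMD(p,q)$ is the infimum of the costs of all flows.
\end{definition}

\begin{definition}
An \emph{EMD-closeness tester} is given $\eps>0$ and independent samples from $p$ and $q$. It must accept when $p=q$ and reject when $\EMD(p,q)>\eps$, erring with probability at most $1/3$ in either case.
\end{definition}

The EMD never exceeds $d\Delta$, so we assume $\eps<d\Delta$ throughout.

\subsection{Properties of EMD}

Set
\[
K=\lfloor 2d\Delta/\eps\rfloor\ge2,\qquad L=\lceil\log_2K\rceil,\qquad k=\max\{3,d\},
\]
so that $K\le2^L<2K$. Cut $[0,\Delta]$ into $K$ equal intervals. For $0\le i\le L$, group these from left to right into blocks of $2^{L-i}$, the last block possibly shorter, and let $G_i$ be the grid whose cells are products of $d$ blocks. The grids are nested, and $G_0$ has one cell. Cells of $G_i$ have diameter at most $2^{1-i}d\Delta$, and those of $G_L$ have diameter $d\Delta/K$. The number $n_i$ of cells of $G_i$ satisfies
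\begin{equation}\label{eq:cells}
n_i\le\min\{2^i,K\}^d\le 8^iK^{k-3}.
\end{equation}
We write $t_i=\frac12\sum_{c\in G_i}|p(c)-q(c)|$.

\begin{lemma}\label{lem:flow}
If $\EMD(p,q)>\eps$, then $\displaystyle\sum_{i=1}^L2^{-i}t_i>\frac1{12K}$.
\end{lemma}

\begin{proof}
Regard $p$ as supply and $q$ as demand. In rounds $i=L,L-1,\dots,0$, ship as much of the remaining supply as possible within each cell of $G_i$. (If the remaining supply and demand in the cell are measures $\alpha,\beta$ of masses $a,b>0$, add $\alpha\otimes\beta/\max\{a,b\}$ to the flow.) By the end of round $i$ nothing has crossed between cells of $G_i$, so the supply left is $\sum_{c\in G_i}\max\{p(c)-q(c),0\}=t_i$. As $t_0=0$, we end with a flow. Round $L$ ships mass at most $1$, and round $i-1$ ships at most $t_i$. Hence
\[
\EMD(p,q)\le d\Delta\Big(\frac1K+4\sum_{i=1}^L2^{-i}t_i\Big).
\]
Finally, $2d\Delta/\eps<K+1\le\frac32K$ gives $\eps>d\Delta\cdot\frac4{3K}$, and the claim follows.
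\end{proof}

\subsection{Some tools for Poisson samples}

We use two textbook facts. First, if we take $\Poi(\mu)$ samples from $p$, the counts in the cells $c$ of a partition are independent, with laws $\Poi(\mu p(c))$. Second, if $X\sim\Poi(a)$ and $Y\sim\Poi(b)$ are independent and $a+b>0$, then $N=X+Y$ is $\Poi(a+b)$, and given $N$ the variable $X$ is binomial with parameters $N$ and $a/(a+b)$.

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:score}
Let $X\sim\Poi(a)$ and $Y\sim\Poi(b)$ be independent, let $\lambda=a+b$, and let $U=(X-Y)/\sqrt{X+Y}$, with $0/0=0$. Then $\E U=0$ if $a=b$, and in all cases
\[
(\E U)^2\ge\frac{(a-b)^2}{1+\lambda},\qquad \Var U\le\min\{1,\lambda\}.
\]
\end{lemma}

\begin{proof}
We may assume $\lambda>0$. Put $N=X+Y$ and $f=(a-b)/\lambda\in[-1,1]$. The identity $j\Pr[N=j]=\lambda\Pr[N=j-1]$ and Jensen's inequality give
\[
\E\sqrt N=\lambda\,\E\frac1{\sqrt{N+1}}\ge\frac{\lambda}{\sqrt{1+\lambda}},
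\qquad\text{so}\qquad
\Var\sqrt N=\lambda-(\E\sqrt N)^2\le\frac{\lambda}{1+\lambda}.
\]
Given $N$, the difference $X-Y$ is a sum of $N$ independent signs, each with mean $f$ and variance $1-f^2$. Thus $\E[U\mid N]=f\sqrt N$, which proves both claims about $\E U$. By the law of total variance,
\[
\Var U=(1-f^2)\Pr[N>0]+f^2\Var\sqrt N .
\]
This is a weighted average of two numbers that are each at most $\min\{1,\lambda\}$.
\end{proof}

\section{Closeness tester}

The tester scores every cell of every grid twice, on independent data, and takes a weighted inner product of the two lists of scores. Its parameters are
\[
m=10^6K^{2k/3},\qquad s_i=\sqrt{\min\{m,n_i\}},\qquad w_i=\frac{2^{-i/4}+2^{(i-L)/2}}9 .
\]
The weights favor the coarsest and the finest grids. Summing two geometric series gives $\sum_{i=1}^Lw_i<(5.3+3.5)/9<1$. We have not optimized the constants.

\medskip
\noindent\texttt{Inner-Product-Tester}$(p,q,\eps)$
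\begin{enumerate}\setlength{\itemsep}{0pt}
\item Independently take $\Poi(m/2)$ samples from $p$ and $\Poi(m/2)$ samples from $q$. For each cell $c$ of $G_1,\dots,G_L$, let $X_c,Y_c$ be the two counts in $c$, and let $U_c=(X_c-Y_c)/\sqrt{X_c+Y_c}$.
\item Repeat Step 1 independently to obtain scores $U'_c$.
\item Let $Z_i=s_i^{-1}\sum_{c\in G_i}U_cU'_c$ and $Z=\sum_{i=1}^Lw_iZ_i$.
\item \textbf{Reject} if $Z>3$, and \textbf{accept} otherwise.
\end{enumerate}
To obtain a worst-case sample bound, we draw the four sample sizes in advance and accept without sampling if their total exceeds $3m$.

\begin{theorem}\label{thm:main}
For every $d\ge1$, \texttt{Inner-Product-Tester} is an EMD-closeness tester on $[0,\Delta]^d$. It uses at most $3\cdot10^6\,(2d\Delta/\eps)^{\max\{2,2d/3\}}$ samples. In particular, it uses $O((2d\Delta/\eps)^{2d/3})$ samples for $d\ge3$ and $O((\Delta/\eps)^2)$ for $d\le2$.
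\end{theorem}

\begin{proof}
The sample bound is immediate. The total of the four sizes is $\Poi(2m)$, so by Chebyshev's inequality it exceeds $3m$ with probability at most $2/m<1/12$. It is therefore enough to show that Steps 1--4, without the cutoff, err with probability at most $1/4$.

\smallskip
\emph{One grid.} Fix $i$. For $c\in G_i$, let $\theta_c$ and $v_c$ be the mean and variance of $U_c$, and let $\lambda_c=m(p(c)+q(c))/2$, so that $\sum_c\lambda_c=m$. By Lemma~\ref{lem:score} and Cauchy--Schwarz,
\begin{equation}\label{eq:mean}
s_i\,\E Z_i=\sum_c\theta_c^2\ge\sum_c\frac{\big(m(p(c)-q(c))/2\big)^2}{1+\lambda_c}\ge\frac{m^2t_i^2}{n_i+m}.
\end{equation}
The products $U_cU'_c$ for $c\in G_i$ are independent, and by the same lemma
\[
\Var(U_cU'_c)=(v_c+\theta_c^2)^2-\theta_c^4=v_c^2+2v_c\theta_c^2\le\min\{1,\lambda_c\}+2\theta_c^2 .
\]
These variances sum to at most $s_i^2+2s_i\E Z_i$. Since $s_i\ge1$,
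\begin{equation}\label{eq:var}
\Var Z_i\le1+2\E Z_i .
\end{equation}
Next, \eqref{eq:cells} and the inequalities $k\ge3$ and $2^L<2K$ give
\[
\frac{s_i(m+n_i)}{m^2}\le\frac{\sqrt{n_i}}m+\frac{n_i}{m^{3/2}}
\le\frac{4^i}{10^6K^2}\Big(2^{-i/2}+\frac{2^i}K\Big)
\le\frac{4^i}{10^6K^2}\cdot2(9w_i)^2 .
\]
As $\sqrt{162}/1000<1/72$, it follows from \eqref{eq:mean} that
\begin{equation}\label{eq:signal}
2^{-i}t_i\le\frac{w_i}{72K}\sqrt{\E Z_i}.
\end{equation}

\emph{All grids.} Since $\sum_iw_i\le1$, Cauchy--Schwarz gives $(\sum_iw_ix_i)^2\le\sum_iw_ix_i^2$ for any reals $x_i$. Apply this with $x_i=Z_i-\E Z_i$ and use \eqref{eq:var}; then apply it with $x_i=\sqrt{\E Z_i}$ and use \eqref{eq:signal}. Writing $\mu=\E Z$, we obtain
\[
\Var Z\le1+2\mu
\qquad\text{and}\qquad
\sum_{i=1}^L2^{-i}t_i\le\frac{\sqrt\mu}{72K}.
\]

If $p=q$, then every $\theta_c$ is zero, so $\mu=0$ and Chebyshev's inequality gives $\Pr[Z>3]\le1/9$. If $\EMD(p,q)>\eps$, then Lemma~\ref{lem:flow} forces $\mu>36$, and Chebyshev's inequality gives
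\[
\Pr[Z\le3]\le\frac{1+2\mu}{(\mu/2)^2}<\frac14 .\qedhere
\]
\end{proof}

This completes the proof of the main theorem. When $q$ is known, we can save samples by giving more weight to the cells that are light under $q$.

\begin{theorem}\label{thm:known}
If $q$ is given explicitly and $d\ge4$, there is an EMD-closeness tester that uses $O(L^2K^{d/2})=\tO((2d\Delta/\eps)^{d/2})$ samples.
\end{theorem}

\begin{proof}
Run the same tester, simulating the samples from $q$, but with $m=10^6L^2K^{d/2}$, $w_i=1/L$ and
\[
Z_i=\frac{T_i}{10\sqrt{n_i}},\qquad T_i=\sum_{c\in G_i}g_cU_cU'_c,\qquad g_c=1+\frac1{m(q(c)+1/n_i)} .
\]
We still have $\E Z_i=0$ when $p=q$, so only \eqref{eq:var} and \eqref{eq:signal} need to be checked.

Since $(1+\lambda_c)/g_c\le m(q(c)+1/n_i)+\lambda_c$, these ratios sum to at most $3m$. Cauchy--Schwarz, as in \eqref{eq:mean}, gives $\E T_i=\sum_cg_c\theta_c^2\ge mt_i^2/3$. Using $n_i\le\min\{2^i,K\}^d\le16^iK^{d-4}$, we get
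\[
(2^{-i}t_i)^2\le\frac{30\sqrt{n_i}}{4^im}\,\E Z_i\le\frac{30w_i^2}{10^6K^2}\,\E Z_i,
\]
which implies \eqref{eq:signal}.

If $p(c)\le3q(c)$, then $v_c\le\min\{1,2mq(c)\}$, so $g_cv_c\le3$. Otherwise Lemma~\ref{lem:score} gives $\theta_c^2\ge\lambda_c^2/(4+4\lambda_c)\ge v_c^2/8$. In both cases $g_c^2(v_c^2+2v_c\theta_c^2)\le9+10g_c^2\theta_c^2$. Moreover $g_c\le1+n_i/m\le2\sqrt{n_i}$, because $m\ge\sqrt{n_i}$. Hence $\Var T_i\le9n_i+20\sqrt{n_i}\,\E T_i$, which implies \eqref{eq:var}.
\end{proof}

\section{Additive-error estimation}

For completeness we also derive an estimator from Lemma~\ref{lem:flow}, by the usual argument for empirical measures (see, e.g., \cite{WB}). Its exponent is no larger than the $d+2$ of \cite[Theorem 14]{DNNR}. In this section the grids are built for $\eps/2$, so $K=\lfloor4d\Delta/\eps\rfloor$.

\medskip
\noindent\texttt{Empirical-EMD}$(p,q,\eps)$
\begin{enumerate}\setlength{\itemsep}{0pt}
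\item Form the empirical distributions $\hat p,\hat q$ of $m=10^6K^k$ samples from each of $p,q$.
\item \textbf{Return} $\EMD(\hat p,\hat q)$.
\end{enumerate}

\begin{theorem}\label{thm:est}
\texttt{Empirical-EMD} uses $O((4d\Delta/\eps)^{\max\{3,d\}})$ samples, and its output is within $\eps$ of $\EMD(p,q)$ with probability at least $2/3$.
\end{theorem}

\begin{proof}
Let $t_i$ refer to the pair $p,\hat p$. Each $\hat p(c)$ has mean $p(c)$ and variance at most $p(c)/m$, so $\E t_i\le\frac12\sum_c\sqrt{p(c)/m}\le\frac12\sqrt{n_i/m}$. By \eqref{eq:cells} and $\sum_{i=1}^L2^{i/2}\le5\sqrt K$,
\[
\E\sum_{i=1}^L2^{-i}t_i\le\frac1{2000K^{3/2}}\sum_{i=1}^L2^{i/2}\le\frac1{400K}.
\]
Lemma~\ref{lem:flow} and Markov's inequality give $\Pr[\EMD(p,\hat p)>\eps/2]\le12/400$. The same holds for $q$, and the triangle inequality for EMD finishes the proof.
\end{proof}

\begin{thebibliography}{99}\small

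\bibitem{Anscombe}
F.~J. Anscombe. The transformation of Poisson, binomial and negative-binomial data. \emph{Biometrika} 35, 1948.

\bibitem{BFRSW}
T.~Batu, L.~Fortnow, R.~Rubinfeld, W.~D. Smith and P.~White. Testing closeness of discrete distributions. \emph{J. ACM} 60, 2013. arXiv:1009.5397.

\bibitem{CS}
C.~L. Canonne and Y.~Sun. Optimal closeness testing of discrete distributions made (complex) simple. arXiv:2204.12640, 2022.

\bibitem{CDVV}
S.-O. Chan, I.~Diakonikolas, G.~Valiant and P.~Valiant. Optimal algorithms for testing closeness of discrete distributions. \emph{SODA}, 2014. arXiv:1308.3946.

\bibitem{DLW}
S.~Deng, W.~Li and X.~Wu. Wasserstein identity testing. arXiv:1710.10457, 2017.

\bibitem{DGKPP}
I.~Diakonikolas, T.~Gouleakis, D.~M. Kane, J.~Peebles and E.~Price. Optimal testing of discrete distributions with high probability. \emph{STOC}, 2021. arXiv:2009.06540.

\bibitem{DK}
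I.~Diakonikolas and D.~M. Kane. A new approach for testing properties of discrete distributions. \emph{FOCS}, 2016. arXiv:1601.05557.

\bibitem{DNNR}
K.~Do Ba, H.~L. Nguyen, H.~N. Nguyen and R.~Rubinfeld. Sublinear time algorithms for Earth Mover's Distance. \emph{Theory Comput. Syst.} 48, 2011. Theorem numbers refer to the arXiv version of April 2009.

\bibitem{FH}
R.~Ferreira Pinto Jr.\ and N.~Harms. Distribution testing with a confused collector. \emph{ITCS}, 2024.

\bibitem{IT}
P.~Indyk and N.~Thaper. Fast image retrieval via embeddings. \emph{Workshop on Statistical and Computational Theories of Vision}, 2003.

\bibitem{LCS}
J.~Lam-Weil, A.~Carpentier and B.~K. Sriperumbudur. Local minimax rates for closeness testing of discrete distributions. arXiv:1902.01219, 2019.

\bibitem{LKP}
B.~Lee, I.~Kim and C.~Park. Minimax Wasserstein testing under differential privacy. arXiv:2610.14432, 2026.

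\bibitem{NWKB}
M.~Neykov, L.~Wasserman, I.~Kim and S.~Balakrishnan. Nearly minimax optimal Wasserstein conditional independence testing. arXiv:2308.08672, 2023.

\bibitem{TY}
R.~Tang and Y.~Yang. Minimax nonparametric two-sample test under adversarial losses. \emph{AISTATS}, 2023.

\bibitem{WB}
J.~Weed and F.~Bach. Sharp asymptotic and finite-sample rates of convergence of empirical measures in Wasserstein distance. \emph{Bernoulli} 25, 2019.

\end{thebibliography}

\end{document}
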